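\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{A dynamic ordered choice model with fixed effects\\ and a lagged latent variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider short panels of ordered outcomes that are persistent for three reasons: a fixed effect, autoregression in the latent variable, and dependence on the previously reported category. The fixed effect and the initial condition may be arbitrarily related to the regressors. With logit or probit errors, we prove that no panel length yields a moment condition, and that point identification fails under bounded regressors. Errors with exponential tails reverse this conclusion. With Laplace errors and at least three categories, twelve observations identify all common parameters, and the two dynamic mechanisms can be separated without any regressors. With an unknown log-concave density that has exponential tails and at least four categories, eight observations suffice if the regression index can move by a certain finite amount. In both cases we construct a $\sqrt n$-consistent and asymptotically normal estimator.
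\end{abstract}

\section{Introduction}

People who report good health in one wave of a survey tend to do so in the next. This may reflect permanent differences in health or in reporting style. It may also be that shocks to actual health wear off slowly. Finally, the category in which respondents placed themselves last year may affect where they place themselves today. In the terminology of Heckman (1981), these are \emph{unobserved heterogeneity}, \emph{habit persistence} and \emph{true state dependence}. They have different implications for the long-run effect of a temporary intervention, so one would like to measure each in the presence of the other two.

Muris, Raposo and Vandoros (2020), henceforth MRV, separate the first mechanism from the third in an ordered logit model with fixed effects. They motivate their model partly by lasting shocks to actual health, and they summarize their estimates by analogy with a linear AR(1) coefficient. However, it is the reported category that enters their model with a lag. The same is true in Honor\'e, Muris and Weidner (2025), henceforth HMW. In their footnote 2, HMW observe that the lagged latent variable is the more natural regressor when the outcome discretizes a meaningful continuous quantity. Their numerical work finds no moment conditions for that model, which leads them to suspect that it is not generally estimable at rate $\sqrt n$.

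We take up this question in a model that contains all three mechanisms:
\begin{align}
Y_{i,t}^{*}&=\alpha_i+X_{i,t}\beta+\rho Y_{i,t-1}^{*}+\delta_{Y_{i,t-1}}+U_{i,t}, && t=1,\dots,T,\label{eq:latent}\\
Y_{i,t}&=j\ \text{ if }\ Y_{i,t}^{*}\in I_j\equiv[\gamma_j,\gamma_{j+1}), && t=0,\dots,T,\label{eq:obs}\\
U_{i,t}&\mid(\alpha_i,X_i,Y_{i,0}^{*},\dots,Y_{i,t-1}^{*})\sim f, && t=1,\dots,T.\label{eq:err}
\end{align}
The thresholds satisfy $-\infty=\gamma_1<\gamma_2<\dots<\gamma_J<\gamma_{J+1}=\infty$, and $X_i=(X_{i,1},\dots,X_{i,T})$ collects $K\ge0$ strictly exogenous regressors. The distribution of $(\alpha_i,Y^*_{i,0})$ given $X_i$ is not modelled. The coefficient $\rho$ measures persistence of the latent variable, and $\delta=(\delta_1,\dots,\delta_J)$ measures true state dependence. HMW study the case of $\rho=0$ and logistic $f$. MRV also require $\delta_j$ to be a step function of $j$ with a single known jump.

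Our first result proves the suspicion of HMW for the standard error distributions. If $f$ is logistic or normal and $\rho\neq0$, there is no moment condition for any $T$, any $J$ or any value of the regressors. With bounded regressors and continuously distributed heterogeneity, the identified set contains a neighbourhood of the true parameter. In particular, the sign of a small amount of true state dependence cannot be learned.

Our main result is that the model can nevertheless be estimated at the parametric rate once $f$ has exponential tails. For Laplace errors of unknown skewness and $J\geq3$, we identify $(\beta,\rho,\delta,\gamma)$ from twelve observations. Identification of $(\rho,\delta,\gamma)$ uses no variation in regressors. For a nonparametric class of log-concave densities and $J\ge4$, we identify the same parameters from eight observations, given enough movement in the regression index. This second result allows continuous regressors and requires no stayers.

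The argument uses what we call a \emph{screen}. It is the difference between the indicators of two outcome sequences, and it involves no unknown parameter. Weighting by the screen cancels every individual whose fixed effect exceeds a certain level, and gives nonnegative weight to everyone else. For those who remain, upward moves come from the memoryless tail of $f$. Their subsequent outcome probabilities are simple enough to be solved for the parameters.

\section{Related literature in econometrics}

Our results combine (i) ordered outcomes, (ii) a lagged latent variable, (iii) fixed effects with fixed $T$, and (iv) point identification with $\sqrt n$-estimation. We know of no earlier result with all four properties.

The closest work is Chesher, Rosen and Zhang (2026), which has (i)--(iii). They project out the fixed effect and the unobserved initial condition, and characterize identified sets by moment inequalities. They need much weaker restrictions on the errors than we do. We supply restrictions under which the identified set is a point, and show that logistic or normal errors are not enough.

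The literature on dynamic logit models lacks (ii). It includes Honor\'e and Kyriazidou (2000), Kitazawa (2022) and Honor\'e and Weidner (2025) for binary outcomes, MRV and HMW for ordered outcomes, and Dano, Honor\'e and Weidner (2026) for multinomial outcomes. Al-Sadoon, Li and Pesaran (2017) use an exponential link instead. In all of these models the observed outcome is Markov given the fixed effect, which is false when $\rho\ne0$. Honor\'e and Lewbel (2002) and Khan, Ponomareva and Tamer (2023) allow serially dependent errors in binary choice, using a special regressor and stationarity respectively. Their target is the coefficients on observed variables.

Pudney (2008) estimates a latent autoregression for ordinal measures of well-being by simulated maximum likelihood. His random effects approach does not have (iii). Neither does that of Hyslop (1999), who combines a lagged binary outcome with AR(1) errors. (Our model has AR(1) errors when $\beta=0$ and $\delta=0$, but it does not otherwise nest Hyslop's.) Hu (2002) has (ii)--(iv) for censored outcomes, where the latent variable is sometimes observed exactly.

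We borrow several tools. The notion of a moment condition is that of Bonhomme (2012), and the step from their absence to non-identification follows Chamberlain (2010). Comparing reordered outcome sequences is standard in conditional likelihood estimation. The memoryless overshoot of an autoregression with exponential innovations is known in applied probability; see Christensen (2010). Our sign arguments use total positivity (Karlin, 1968).

\section{Identification}\label{sec:id}

We drop the index $i$ and normalize $\gamma_2=\delta_2=0$, which only shifts $\alpha$ and the origin of the latent variable. Let $\theta$ collect the free elements of $(\beta,\rho,\delta,\gamma)$. Define
\[
a_t=\alpha+X_t\beta,\qquad g(v)=\rho v+\delta_j\ \text{ for } v\in I_j,\qquad \bar g=g(\gamma_J).
\]
The transition density from $Y_{t-1}^*=v$ to $Y_t^*=w$ is then $f(w-a_t-g(v))$. We begin with the negative result.

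\begin{assumption}[Analytic errors]\label{as:analytic}
For some $c,C>0$, the density $f$ extends holomorphically to the strip $|\operatorname{Im}u|<c$, where it satisfies $|f(u)|\le Ce^{-c|\operatorname{Re}u|}$. Its Fourier transform has no real zeros.
\end{assumption}

The logistic and normal densities satisfy this assumption. Their Fourier transforms are $\pi t/\sinh(\pi t)$ and $e^{-t^2/2}$.

\begin{thm}[Impossibility]\label{thm:imp}
Let $f$ be known and satisfy Assumption \ref{as:analytic}. Let $\rho\ne0$, $J\ge2$ and $T\ge1$.
\begin{enumerate}
\item[(i)] Fix $x$ and $\alpha$. If $E[m(Y_1,\dots,Y_T)\mid X=x,\alpha,Y_0^*=v]=0$ for all $v$ in a nonempty open interval contained in one category, then $m\equiv0$.
\item[(ii)] Suppose that $X$ is bounded and that the laws of $(\alpha,Y_0^*)$ given $(X,Y_0)=(x,y_0)$ are uniformly tight. Suppose that each dominates a positive multiple of Lebesgue measure on a rectangle, where the multiple and the rectangle do not depend on $x$. Then every $\theta$ in a neighbourhood of the true value $\theta_0$ is observationally equivalent to $\theta_0$.
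\end{enumerate}
\end{thm}

Part (i) holds for each $\alpha$ separately, so the unrestricted initial condition alone rules out moment conditions. We now replace Assumption \ref{as:analytic}.

\begin{assumption}[Exponential tails]\label{as:tails}
The unknown density $f$ is log-concave. For some $\kappa,\kappa',\lambda>0$ and $\ell\ge0$,
\[
f(u)=\kappa e^{-u}\ \text{ for } u\ge0,\qquad f(u)=\kappa'e^{\lambda u}\ \text{ for } u\le-\ell.
\]
\end{assumption}

That the right tail starts at zero and has unit rate is a normalization of location and scale. The case $\ell=0$ is the asymmetric Laplace family. If $\ell>0$, the shape of $f$ on $[-\ell,0]$ is free. Up to location and scale, the class approximates every positive log-concave density in total variation: replace the log density by its tangents outside a long interval, and renormalize.

\begin{assumption}[Persistence]\label{as:mono}
$0<\rho<1$ and $\delta_1\le\dots\le\delta_J$.
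\end{assumption}

\begin{assumption}[Low types]\label{as:low}
$\Pr(Y_0=J,\ \alpha<c\mid X)>0$ almost surely, for every $c\in\mathbb R$.
\end{assumption}

Assumption \ref{as:mono} makes $g$ strictly increasing, and it permits $\delta=0$. Assumption \ref{as:low} is compatible with the conditions of Theorem \ref{thm:imp}(ii). We use it only to ensure that $\alpha$ takes more than one value below a certain finite level. No limit in $\alpha$ or $X$ is taken. For $j\ge2$, put
\begin{equation}\label{eq:mu}
\mu_j=\int_{I_j}e^{g(v)-v}\,dv=e^{\delta_j}\int_{I_j}e^{-(1-\rho)v}\,dv.
\end{equation}

The contrast with Theorem \ref{thm:imp} appears already with four observations on a five-point scale.

\begin{prop}\label{prop:four}
Let Assumptions \ref{as:tails} and \ref{as:mono} hold with $\ell=0$ and $J\ge5$. If $Y_0=1$ and $X_3\beta\ge\max\{X_1\beta,X_2\beta\}$, then
\[
\big(\mu_4 1\{Y_1=3\}-\mu_3 1\{Y_1=4\}\big)\,1\{Y_2=J\}\,\big((e^{\lambda\gamma_3}-1)1\{Y_3=1\}-1\{Y_3=2\}\big)
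\]
has mean zero given $(X,\alpha,Y_0^*)$.
\end{prop}

If $\alpha$ is low, the climb to the top uses the right tail of $f$, and the first factor averages to zero. If $\alpha$ is high, the fall uses the left tail, and the last factor averages to zero. We do not need to know which case applies. To identify all of $\theta$, we need one factor that is free of parameters and has a known sign. We construct it in two designs.

\paragraph{Design I (Laplace errors).} Here $\ell=0$, $J\ge3$ and $T=11$. The set of stayers $S_0=\{X_1=\dots=X_{11}\}$ has positive probability. Let $h(x,x')$ be the regressor history that equals $x'$ in period 10 and $x$ in all other periods. There are $K$ pairs $(x_k,x_k')$ whose differences span $\mathbb R^K$, such that $h(x_k,x_k')$ and $h(x_k',x_k)$ have positive probability. The conditions on $X$ are vacuous if $K=0$. Set $s=7$ and
\[
Z=1\{(Y_0,\dots,Y_7)=(J,1,J,J,1,J,1,1)\}-1\{(Y_0,\dots,Y_7)=(J,1,J,1,J,J,1,1)\}.
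\]

\paragraph{Design II (unknown density).} Here $\ell$ is arbitrary, $J\ge4$, $K\geq1$ and $T=7$. There is a known bounded set $S_0$ of regressor histories on which
\begin{equation}\label{eq:gap}
X_2\beta\le\min\{X_1\beta,X_3\beta\},\qquad \max_{4\le t\le7}X_t\beta\le X_2\beta-(\ell+\gamma_4+\bar g),
\end{equation}
and $E[1\{X\in S_0\}(X_6-X_5)'(X_6-X_5)]$ is invertible. Set $s=3$ and
\[
Z=1\{(Y_0,\dots,Y_3)=(J,3,2,1)\}-1\{(Y_0,\dots,Y_3)=(J,2,3,1)\}.
\]
Knowing such a set does not require knowing $\theta$. For example, suppose that $(\theta,\ell)$ has known bounds and that $\beta_1$ exceeds a known positive number. Then \eqref{eq:gap} is guaranteed by large enough changes in the first regressor, with the others kept in a bounded set.

\medskip
The next result shows that $Z$ is a screen. It takes the place that a sufficient statistic has in MRV.

\begin{thm}[Screening]\label{thm:screen}
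Let Assumptions \ref{as:tails} and \ref{as:mono} hold. In Design I, let $X_1=\dots=X_7$ and $a^*=-\bar g$. In Design II, let $X\in S_0$ and $a^*=\ell+\gamma_4$.
\begin{enumerate}
\item[(i)] If $a_2\ge a^*$, then $E[Z\phi(Y_s^*)\mid X,\alpha,Y_0^*]=0$ for every bounded function $\phi$.
\item[(ii)] The weight $\omega=E[Ze^{g(Y_s^*)}\mid X,\alpha,Y_0^*]$ is nonnegative. It is positive if $Y_0=J$ and $a_2<-\bar g$.
\end{enumerate}
\end{thm}

Consider the screened probabilities of the subsequent outcomes,
\[
R(y_1,\dots,y_k)=E\big[1\{X\in S_0\}\,Z\,1\{Y_{s+1}=y_1,\dots,Y_{s+k}=y_k\}\big],
\]
where an argument $j+$ stands for an outcome of at least $j$. These quantities are observable. We show that $R(2+)>0$, and that there are constants $P,V>0$ such that, for $j,k\ge2$,
\begin{align}
R(j+)&=R(2+)\,e^{-\gamma_j},\label{eq:R1}\\
R(j,k+)&=P\mu_je^{-\gamma_k}-1\{j=J\}\,Ve^{-\gamma_k/\rho}.\label{eq:R2}
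\end{align}
The first equation gives the thresholds. The second separates the two dynamic mechanisms. A screened individual who enters the top category overshoots $\gamma_J$ by an exponential amount, and the fraction $\rho$ of that overshoot carries into the next period. This creates the second rate of decay, $1/\rho$, in \eqref{eq:R2}. True state dependence changes the coefficients in \eqref{eq:R2}, but not the rates.

For the regression coefficients, let $\Delta X=X_{s+3}-X_{s+2}$, $\tilde Y=(Y_{s+1},\dots,Y_{s+4})$ and $\eta=e^{\delta_1}/((1-\rho)\mu_2)$. Define
\begin{align*}
N_1&=Z\big(1\{\tilde Y=(2,1,2,J)\}+\eta1\{\tilde Y=(2,2,2,J)\}\big),\\
N_2&=Z\big(1\{\tilde Y=(2,2,1,J)\}+\eta1\{\tilde Y=(2,2,2,J)\}\big).
\end{align*}
In Design II, put $S_1=S_0$. In Design I, let $D(x,x')=E[1\{X=h(x,x')\}(N_1-N_2)]$, which does not involve $\eta$. For each $k$, include $h(x_k',x_k)$ in $S_1$ if $D(x_k',x_k)<0$, and include $h(x_k,x_k')$ otherwise. We show that, for almost every $X\in S_1$,
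\begin{equation}\label{eq:beta}
E[N_1\mid X]=e^{(1-\rho)\Delta X\beta}E[N_2\mid X],\qquad E[N_2\mid X]>0.
\end{equation}

\begin{thm}[Identification]\label{thm:id}
Let Assumptions \ref{as:tails}--\ref{as:low} hold. In Design I and in Design II, the distribution of $(X,Y_0,\dots,Y_T)$ determines $(\beta,\rho,\delta,\gamma)$.
\end{thm}

\begin{rem}\label{rem:core}
Identification without regressors is not confined to the Laplace family. If $J\ge5$, the condition $\ell=0$ in Design I can be relaxed to $\ell\le\min\{\gamma_3,\ \rho(\gamma_J-\gamma_4)\}$. The appendix gives the required changes.
\end{rem}

\section{Estimation}\label{sec:est}

Steps 1--3 in the proof of Theorem \ref{thm:id} write $(\gamma,\rho,\delta)$ as a function of finitely many screened probabilities. Evaluating that function requires logarithms, $2\times2$ linear systems, and at most one inversion of a monotone scalar function. We define $(\hat\gamma,\hat\rho,\hat\delta)$ by evaluating it at the corresponding sample means. If the result is undefined, the estimator takes an arbitrary fixed value.

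Let $\hat N_{1,i}$ and $\hat N_{2,i}$ use the implied estimate of $\eta$. In Design II, put $\hat S_1=S_0$. In Design I, construct $\hat S_1$ in the same way as $S_1$, but with the criterion $\hat D(x_k',x_k)<-n^{-1/4}$, where $\hat D$ is the sample analogue of $D$. Take a compact set $\mathcal B$ with $(1-\rho_0)\beta_0$ in its interior, and define
\begin{equation}\label{eq:est}
\hat b\in\arg\min_{b\in\mathcal B}\frac1n\sum_{i=1}^n1\{X_i\in\hat S_1\}\big(\hat N_{2,i}e^{\Delta X_ib}-\hat N_{1,i}\Delta X_ib\big),\qquad \hat\beta=\frac{\hat b}{1-\hat\rho}.
\end{equation}

\begin{thm}\label{thm:est}
Under the conditions of Theorem \ref{thm:id} and random sampling, $\hat\theta\stackrel{p}{\to}\theta_0$ and
\[
\sqrt n(\hat\theta-\theta_0)=\frac1{\sqrt n}\sum_{i=1}^n\chi(X_i,Y_i)+o_p(1)\stackrel{d}{\to}\mathcal N\big(0,E[\chi\chi']\big),
\]
where $\chi$ is a bounded function with mean zero.
\end{thm}

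\begin{rem}
The procedure estimates neither $f$ nor the distribution of $(\alpha,Y_0^*)$. It does not impose the ordering of the $\delta_j$, so the limit is normal also under the hypothesis $\delta=0$ of no true state dependence.
\end{rem}

\section{Persistence in self-reported health status}

MRV find persistence in self-reported health comparable to an AR(1) coefficient of about 0.25. That number is the coefficient on a lagged indicator divided by a threshold difference, in a model with $\rho=0$. Theorem \ref{thm:imp} shows that one cannot obtain the autoregressive coefficient of latent health by adding it to their logit specification. Under the conditions of that theorem, no fixed number of additional waves would help.

Theorem \ref{thm:id} shows that ordinal reports can reveal this coefficient. We do not estimate it here, and our designs have two practical costs. They need more than the four waves available to MRV. They also use moves across the whole scale, which are rare in health data. In MRV's transition matrix for the United Kingdom, 0.08\% of those in the top category move to the bottom within a year. The asymptotic variance in Theorem \ref{thm:est} is finite, but we expect it to be very large for such data.

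\section{Conclusion}

A fixed number of ordinal observations can separate latent autoregression from true state dependence in the presence of fixed effects, at the parametric rate. This is possible when the errors have exponential tails. It fails for the logit and the probit at every panel length. Like the classical logit results, our positive results therefore rest on a functional form, here that of the tails.

Several questions remain open. Our positive results do not cover binary outcomes or $\rho\notin(0,1)$. We have not shown that eight and twelve observations are minimal, and we make no claim of efficiency. Screens built from more frequent transitions would be valuable for applications.

\appendix
\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:imp}]
(i) We use Wiener's theorem (Rudin, 1991, Chapter 9): if the Fourier transform of $f\in L^1(\mathbb R)$ has no zeros, then the translates of $f$ span a dense subspace of $L^1(\mathbb R)$. For bounded measurable $\phi$, put $L\phi(u)=\int\phi(w)f(w-u)\,dw$. By Assumption \ref{as:analytic} and dominated convergence, $L\phi$ is holomorphic in a strip. If it vanishes on an interval, it therefore vanishes on $\mathbb R$, and Wiener's theorem gives $\phi=0$ almost everywhere.

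We argue by induction on $T$. The case $T=0$ is trivial. Let $\phi(w)=E[m\mid x,\alpha,Y_1^*=w]$. For $v\in I_{y_0}$,
\[
E[m\mid x,\alpha,Y_0^*=v]=L\phi(a_1+\delta_{y_0}+\rho v).
\]
Since $\rho\ne0$, $L\phi$ vanishes on an interval, so $\phi=0$ almost everywhere. On $I_j$, the function $\phi$ is the expectation of $m(j,Y_2,\dots,Y_T)$ in a model with $T-1$ periods and initial value $w$. It is continuous there, so it vanishes on the interior of $I_j$. The induction hypothesis gives $m(j,\cdot)\equiv0$ for every $j$.

(ii) Let $\psi_\theta$ be the increasing piecewise linear map that sends the true thresholds to those of $\theta$ and has slope one on the two outer categories. Fix $(x,y_0)$, and let $G$ be the true conditional law of $(\alpha,Y_0^*)$. Let $p_\theta(\alpha,v)$ be the column of $J^T$ outcome probabilities under $\theta$ when the initial value is $\psi_\theta(v)$. By Scheff\'e's lemma it is continuous in $(\theta,x,\alpha,v)$. Put
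\[
\pi_\theta=\int p_\theta\,dG,\qquad \Sigma_\theta=\int p_\theta p_\theta'\,dG.
\]
We may take the rectangle to be compact. The Lebesgue integral of $p_{\theta_0}p_{\theta_0}'$ over it is positive definite for every $x$, by part (i). By continuity and compactness, the smallest eigenvalue of $\Sigma_\theta$ is bounded away from zero, uniformly in $x$ and in $\theta$ near $\theta_0$. Uniform tightness gives $\pi_\theta\to\pi_{\theta_0}$ uniformly in $x$ as $\theta\to\theta_0$. Hence, for $\theta$ near $\theta_0$, the function
\[
q=p_\theta'\Sigma_\theta^{-1}(\pi_{\theta_0}-\pi_\theta)
\]
satisfies $|q|<1$ for all $(x,y_0)$. By construction $\int p_\theta(1+q)\,dG=\pi_{\theta_0}$. Summing the coordinates shows that $(1+q)\,dG$ is a probability measure. Draw $(\alpha,v)$ from it and set $Y_0^*=\psi_\theta(v)$. Under $\theta$, this reproduces the observed distribution.
\end{proof}

From here on, Assumptions \ref{as:tails} and \ref{as:mono} are in force. Note that $f$ is positive and continuous, that $g<0$ on $I_1$, and that $g\ge0$ on $[0,\infty)$. We need two lemmas.

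\begin{lem}\label{lem:tp}
If $w>w'$ and $m>m'$, then
\[
f(w-m)f(w'-m')\ge f(w-m')f(w'-m).
\]
The inequality is strict if $w'-m<-\ell$ and $w-m'>0$.
\end{lem}

\begin{proof}
The two arguments on the left lie strictly inside $[w'-m,\,w-m']$ and have the same sum as its endpoints. Concavity of $\log f$ gives the inequality. Equality requires $\log f$ to be affine on that interval, which is impossible if the interval reaches into both tails.
\end{proof}

For $j\ge2$ and $b\in\mathbb R$, define
\[
p_j(w;b)=\int_{I_j}e^{-v}f(w-b-g(v))\,dv,\qquad \nu_j=\int_{I_j}e^{\rho g(v)-v}\,dv.
\]
Also let $\Psi(t)=\int_{-\infty}^te^{\rho u}f(u)\,du$ and $M=\Psi(\infty)$. All of these, and the $\mu_j$, are finite because $0<\rho<1$.

\begin{lem}\label{lem:step}
There is a constant $B>0$ such that, whenever $w\ge b+\bar g$,
\begin{align}
f(w-b-g(v))&=\kappa e^{b+g(v)}e^{-w}\quad\text{for all } v<\gamma_J,\label{eq:up}\\
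p_j(w;b)&=\kappa\mu_je^{b-w}-1\{j=J\}\,Be^{(b-w)/\rho}.\label{eq:pj}
\end{align}
If $b+\bar g\le0$, then
\begin{equation}\label{eq:bottom}
\int_{I_1}e^{\rho w}p_j(w;b)\,dw=M\nu_je^{\rho b}-\frac{\kappa\mu_je^b}{1-\rho}+1\{j=J\}\frac{Be^{b/\rho}}{1/\rho-\rho}.
\end{equation}
\end{lem}

\begin{proof}
If $v<\gamma_J$, the argument of $f$ is positive. This gives \eqref{eq:up}, and \eqref{eq:pj} for $j<J$.

For $j=J$, write $f(u)=\kappa e^{-u}-d(u)$. The function $d$ vanishes on $[0,\infty)$. It is nonnegative by log-concavity, and it is not identically zero because $f$ is integrable. Substitute $u=w-b-\delta_J-\rho v$. As $v$ runs over $I_J$, $u$ runs over $(-\infty,w-b-\bar g]$, which contains $(-\infty,0]$. Therefore
\[
\int_{I_J}e^{-v}d(w-b-g(v))\,dv=Be^{(b-w)/\rho},\qquad B=\frac{e^{\delta_J/\rho}}{\rho}\int_{-\infty}^0e^{u/\rho}d(u)\,du\in(0,\infty).
\]

Finally, $\int_{\mathbb R}e^{\rho w}p_j(w;b)\,dw=M\nu_je^{\rho b}$. Subtracting the integral over $[0,\infty)$, computed from \eqref{eq:pj}, gives \eqref{eq:bottom}.
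\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Suppose that $a_3+\bar g\ge\gamma_3$. Given any $Y_2^*\in I_J$, the density of $Y_3^*$ on $(-\infty,\gamma_3)$ is proportional to $e^{\lambda w}$. The odds of category 2 against category 1 are thus $e^{\lambda\gamma_3}-1$, and the last factor has conditional mean zero.

Suppose instead that $a_3+\bar g<\gamma_3$. Then \eqref{eq:up} applies to the moves in periods 1 and 2. For $j=3,4$, the density of $Y_2^*$ at $w\in I_J$ on the event $Y_1=j$ is $\kappa^2e^{a_1+a_2+g(Y_0^*)}\mu_je^{-w}$. The weights $\mu_4$ and $-\mu_3$ make these two densities cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screen}]
Condition on $(X,\alpha,Y_0^*)$, and write $v_0=Y_0^*$. We may assume that $v_0\in I_J$, since otherwise $Z=0$.

\textbf{Design I.} Let $a=a_1=\dots=a_7$. Suppose first that $a+\bar g\ge0$. A move from $v\in I_J$ to $w\in I_1$ then has density $e^{-\lambda(a+g(v))}\cdot\kappa'e^{\lambda w}$, which factorizes in $v$ and $w$. Both sequences in $Z$ make this move in period 1, in period 6, and once in between. These moves separate the stretches $(1,J,J)$ and $(1,J)$, which the two sequences traverse in opposite orders. Integrating out $Y_1^*,\dots,Y_5^*$ yields one constant for each stretch, whichever comes first. The density of $Y_6^*$ on $I_1$ is therefore the same along both sequences. Both end with $Y_7=1$, which proves (i).

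Now let $a+\bar g<0$. By \eqref{eq:up}, a move from $w\in I_1$ to $v\in I_J$ has density $\kappa e^{a+g(w)}\cdot e^{-v}$, so we can cut the sequences at these moves instead. Put $k(v,w)=f(w-a-g(v))$ and
\[
\sigma(\zeta)=\int_{I_J}\int_{I_1}\zeta(v,w)\,e^{-v}k(v,w)\,\kappa e^{a+g(w)}\,dw\,dv.
\]
Thus $\sigma(1)$ is the contribution of a stretch $(J,1)$. An extra period in category $J$ inserts the factor $\xi_1$, and an extra period in category 1 inserts the factor $\xi_2$, where
\begin{align*}
\xi_1(v)&=e^vp_J(v;a)=\kappa\mu_Je^a-Be^{a/\rho}e^{-(1/\rho-1)v},\\
\xi_2(w)&=e^{-g(w)}\int_{I_1}f(w'-a-g(w))e^{g(w')}\,dw'=e^{\delta_1+\rho a-(1-\rho)g(w)}\,\Psi(-a-g(w)).
\end{align*}
The function $\xi_1$ is strictly increasing and $\xi_2$ is strictly decreasing.

After their common start $(J,1)$, the first sequence consists of $(J,J,1)$ and $(J,1,1)$. The second consists of $(J,1)$ and $(J,J,1,1)$. Hence
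\[
\kappa e^a\omega=\big[\sigma(\xi_1)\sigma(\xi_2)-\sigma(1)\sigma(\xi_1\xi_2)\big]\int_{I_1}k(v_0,w)\,\kappa e^{a+g(w)}\,dw.
\]
All factors are finite, since they are positive and $e^g$ is bounded on $I_1$. Write each product of $\sigma$'s as an integral over two copies of $(v,w)$, and symmetrize. The bracket becomes the integral, over $v<v'$ in $I_J$ and $w<w'$ in $I_1$, of
\[
\big[k(v,w)k(v',w')-k(v,w')k(v',w)\big]\,\big[\xi_1(v')-\xi_1(v)\big]\,\big[\xi_2(w)-\xi_2(w')\big]
\]
against the positive weight $\kappa^2e^{2a+g(w)+g(w')-v-v'}$. The last two factors are positive. The first is nonnegative by Lemma \ref{lem:tp}. It is positive when $v$ is near $\gamma_J$, $w'$ is near zero and $w$ is sufficiently negative, because then $w'-a-g(v)>0$ and $w-a-g(v')<-\ell$. This proves (ii).

\textbf{Design II.} Along the two sequences, the densities of $Y_3^*$ at $w\in I_1$ are the integrals over $u\in I_3$ and $u'\in I_2$ of
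\begin{align*}
F_1&=f(u-a_1-g(v_0))\,f(u'-a_2-g(u))\,f(w-a_3-g(u')),\\
F_2&=f(u'-a_1-g(v_0))\,f(u-a_2-g(u'))\,f(w-a_3-g(u)).
\end{align*}
Here $v_0>u>u'>w$ and $a_2\le\min\{a_1,a_3\}$. If $a_2\ge\ell+\gamma_4$, all six arguments of $f$ are below $-\ell$. The arguments in $F_1$ and in $F_2$ have the same sum, so $F_1=F_2$. This proves (i).

For any $a_2$, we have $a_1+g(v_0)>a_2+g(u)$ and $u-a_2>w-a_3$. Two applications of Lemma \ref{lem:tp} give
\[
F_1\ \ge\ f(u'-a_1-g(v_0))\,f(u-a_2-g(u))\,f(w-a_3-g(u'))\ \ge\ F_2.
\]
If $a_2<-\bar g$, then $u-a_2-g(u')>0$, because $g(u')=\rho u'<u$ and $\bar g>0$. The second inequality is then strict for all sufficiently negative $w$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
Write $b_k=a_{s+k}$. Given $(X,\alpha)$, the latent process is Markov. By Theorem \ref{thm:screen}(i), individuals with $a_2\ge a^*$ therefore contribute nothing to any screened probability. For the others, $X\in S_0$ implies that $b_k+\bar g\le0$ for $k=1,\dots,4$. This is immediate in Design I, and it follows from \eqref{eq:gap} in Design II. Lemma \ref{lem:step} thus applies after period $s$ for every $w\ge0$.

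Since $Z\ne0$ requires $Y_s=1$, equation \eqref{eq:up} shows that the $Z$-weighted conditional density of $Y_{s+1}^*$ on $[0,\infty)$ is $\kappa\omega e^{b_1}e^{-w}$. Define
\[
\langle\zeta\rangle=E\big[1\{X\in S_0\}\,\kappa\omega e^{b_1}\zeta\big].
\]
By Theorem \ref{thm:screen}(ii) and Assumption \ref{as:low}, this is integration against a finite, nonzero, positive measure. The $b_k$ are negative on its support, so all brackets below are finite.

\textbf{Step 1: thresholds.} We have $R(j+)=\langle1\rangle e^{-\gamma_j}$, which is \eqref{eq:R1}. Hence $\gamma_j=\log\{R(2+)/R(j+)\}$.

\textbf{Step 2: $\rho$ and $\delta_3,\dots,\delta_J$.} Integrating \eqref{eq:pj} over $[\gamma_k,\infty)$ gives \eqref{eq:R2}, with $P=\kappa\langle e^{b_2}\rangle$ and $V=\rho B\langle e^{b_2/\rho}\rangle$. Put $\tau=1/\rho-1>0$.

Let $J\ge4$. Then
\[
H_k\equiv e^{\gamma_k}R(J,k+)-R(J,2+)=V(1-e^{-\tau\gamma_k}),\qquad \frac{H_3}{H_J}=\frac{1-e^{-\tau\gamma_3}}{1-e^{-\tau\gamma_J}}.
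\]
The logarithmic derivative of this ratio in $\tau$ is $\gamma_3/(e^{\tau\gamma_3}-1)-\gamma_J/(e^{\tau\gamma_J}-1)$. It is positive because $t/(e^t-1)$ is strictly decreasing. The ratio therefore determines $\rho$. Next, $H_J$ gives $V$, and $R(j,2+)+1\{j=J\}V$ gives $P\mu_j$. The ratios $\mu_j/\mu_2$ determine $\delta_j$ through \eqref{eq:mu}, since $\delta_2=0$.

Let $J=3$. We are then in Design I, so $b_1=b_2=b_3=a$ on $S_0$. Put $r=e^{-\gamma_3/\rho}$ and $c=(e^{-\gamma_3}-r)\mu_3/\mu_2$. By \eqref{eq:R2},
\[
R(3,3)=rR(3,2+)+cR(2,2+).
\]
By \eqref{eq:pj}, an initial visit to category 2 multiplies each individual's weight by $\kappa\mu_2e^a$ and changes nothing else. Hence also
\[
R(2,3,3)=rR(2,3,2+)+cR(2,2,2+).
\]
The determinant of this linear system in $(r,c)$ is a positive multiple of
\[
\langle e^a\rangle\langle e^{a+a/\rho}\rangle-\langle e^{2a}\rangle\langle e^{a/\rho}\rangle.
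\]
This is in turn a positive multiple of the covariance of $e^a$ and $e^{\tau a}$ under the probability measure proportional to $\langle e^a\,\cdot\,\rangle$. The covariance is positive, since both functions are strictly increasing and $a$ is nondegenerate by Assumption \ref{as:low} and Theorem \ref{thm:screen}(ii). Thus $r$ and $c$ are identified. They give $\rho$ and $\mu_3/\mu_2$, and hence $\delta_3$.

\textbf{Step 3: $\delta_1$.} A move from $w<\gamma_J$ to category $J$ in period $s+3$ has probability $\kappa e^{b_3+g(w)-\gamma_J}$. Write $\langle\zeta\rangle_3=\langle\kappa e^{b_3-\gamma_J}\zeta\rangle$. For $k=1,2$,
\begin{equation}\label{eq:R3}
R(j,k,J)=e^{\delta_k}\Big\langle\int_{I_k}e^{\rho w}p_j(w;b_2)\,dw\Big\rangle_3.
\end{equation}
Put $P'=\kappa\langle e^{b_2}\rangle_3$, $V'=B\langle e^{b_2/\rho}\rangle_3$ and $Q=M\langle e^{\rho b_2}\rangle_3$. By \eqref{eq:pj},
\[
R(2,2,J)=\mu_2^2P',\qquad R(J,2,J)=\mu_J\mu_2P'-V'\int_{I_2}e^{-(1/\rho-\rho)w}\,dw.
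\]
These equations identify $P'$ and $V'$. By \eqref{eq:bottom}, for $j\in\{2,J\}$,
\[
e^{-\delta_1}R(j,1,J)-\nu_jQ=-\frac{\mu_jP'}{1-\rho}+1\{j=J\}\frac{V'}{1/\rho-\rho}.
\]
This is a linear system in $(e^{-\delta_1},Q)$ with identified coefficients. To see that it is nonsingular, note that
\[
\frac1{\nu_j}\int_{I_1}e^{\rho w}p_j(w;b)\,dw=e^{\rho b}\int_{I_j}\Psi(-b-g(v))\,\frac{e^{\rho g(v)-v}}{\nu_j}\,dv.
\]
The last integral is an average over $I_j$ of a strictly decreasing function of $v$. By \eqref{eq:R3}, $R(2,1,J)/\nu_2>R(J,1,J)/\nu_J$. This identifies $\delta_1$, and hence $\eta$.

\textbf{Step 4: $\beta$.} Consider a screened individual with $b_k+\bar g\le0$ for $k=1,\dots,4$. Define $A(b)=\int_{I_1}e^{g(w)}p_2(w;b)\,dw$. By Lemma \ref{lem:step}, the $Z$-weighted probabilities of the three values of $\tilde Y$ are $\kappa^3\mu_2\omega e^{b_1+b_4-\gamma_J}$ times
\[
\begin{array}{ll}
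A(b_2)e^{b_3} & \text{for }(2,1,2,J),\\
e^{b_2}A(b_3) & \text{for }(2,2,1,J),\\
\kappa\mu_2^2e^{b_2+b_3} & \text{for }(2,2,2,J).
\end{array}
\]
By \eqref{eq:bottom} and the definition of $\eta$, we have $A(b)+\eta\kappa\mu_2^2e^b=e^{\delta_1}M\nu_2e^{\rho b}$. The conditional means of $N_1$ and $N_2$ are therefore a common multiple of $e^{\rho b_2+b_3}$ and $e^{b_2+\rho b_3}$. The multiple is nonnegative, and it is positive when $\omega>0$. Since $b_3-b_2=\Delta X\beta$, integrating over $(\alpha,Y_0^*)$ gives \eqref{eq:beta}. This covers $S_0$ in Design II. In Design I it covers each history $h(x,x')$ with $(x'-x)\beta\le0$.

To finish Design I, we show that $D(x,x')<0$ if and only if $(x'-x)\beta<0$, whenever $h(x,x')$ has positive probability. If $(x'-x)\beta\le0$, this follows from \eqref{eq:beta}. If $(x'-x)\beta>0$, Theorem \ref{thm:screen} still applies. Screened individuals have $b_1=b_2=b_4=a<-\bar g$ and $b_3=b>a$. Their conditional mean of $N_1-N_2$ is $\kappa\omega e^a[\Phi_1(b)-\Phi_2(b)]$, where
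\[
\Phi_1(b)=\int_{I_1}\int_{I_2}p_2(w;a)\,f(w'-g(w)-b)\,\kappa e^{a+g(w')-\gamma_J}\,dw'\,dw,
\]
and $\Phi_2$ is the same integral with $I_1$ and $I_2$ exchanged. The quantity $w'-g(w)$ is positive throughout $\Phi_1$ and negative throughout $\Phi_2$. Integrating the inequality of Lemma \ref{lem:tp} gives $\Phi_1(b)\Phi_2(a)\ge\Phi_1(a)\Phi_2(b)$. The calculation above shows that $\Phi_1(a)=\Phi_2(a)>0$. Hence $D(x,x')\ge0$.

It follows that $S_1$ is identified and that every history in it has $\Delta X\beta\le0$ in Design I. So \eqref{eq:beta} holds on $S_1$ in both designs, and it determines $\Delta X\beta$ there. Since $E[1\{X\in S_1\}\Delta X'\Delta X]$ is invertible, $\beta$ is identified.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:core}]
Set $a^*=\ell-\bar g$. If $a\ge a^*$, moves from $I_J$ to $I_1$ still use only the left tail. If $a<a^*$, then $a+\bar g<\gamma_3$, so \eqref{eq:up} and \eqref{eq:pj} hold for $w\ge\gamma_3$. The proof of Theorem \ref{thm:screen} uses them only for $w\ge\gamma_J$, so that theorem continues to hold.

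For $b<a^*$ and $v<\gamma_4$, we have $b+g(v)<\ell-\rho(\gamma_J-\gamma_4)\le0$. Hence \eqref{eq:up} holds for all $w\geq0$ when $v<\gamma_4$. Likewise, \eqref{eq:pj} holds for all $w\ge0$, and \eqref{eq:bottom} holds, when $j=2,3$.

Steps 1 and 4 are therefore unchanged. Equation \eqref{eq:R2} holds for $k\ge3$. In Step 2, use
\[
e^{\gamma_k}R(J,k+)-e^{\gamma_3}R(J,3+)=Ve^{-\tau\gamma_3}\big(1-e^{-\tau(\gamma_k-\gamma_3)}\big),\qquad k\in\{4,J\},
\]
and recover $P\mu_j$ from $R(j,3+)$. In Step 3, use $j\in\{2,3\}$ in place of $j\in\{2,J\}$, so that $V'$ is not needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
\textbf{First stage.} Steps 1--3 above use finitely many means of variables bounded by one. At the true values, every logarithm has a positive argument and every linear system is nonsingular. The scalar function that is inverted has a nonzero derivative. The map from the means to $(\gamma,\rho,\delta)$ is thus continuously differentiable near the truth. By the delta method, $(\hat\gamma,\hat\rho,\hat\delta)$ and $\hat\eta$ are consistent and asymptotically linear, with bounded influence functions.

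\textbf{Second stage.} Since $\hat D-D=O_p(n^{-1/2})$, we have $\hat S_1=S_1$ with probability approaching one. The regressors are bounded on $S_1$, and the objective in \eqref{eq:est} is affine in $\hat\eta$. The objective and its first two derivatives in $b$ therefore converge uniformly on $\mathcal B$. By \eqref{eq:beta}, the limit has zero gradient at $b_0=(1-\rho_0)\beta_0$. Its Hessian
\[
\mathcal H(b)=E\big[1\{X\in S_1\}\,E[N_2\mid X]\,e^{\Delta Xb}\Delta X'\Delta X\big]
\]
is positive definite for every $b$. Hence $b_0$ is the unique minimizer, and $\hat b$ is consistent.

Let $m_i(\eta)=1\{X_i\in S_1\}\Delta X_i'(N_{1,i}-N_{2,i}e^{\Delta X_ib_0})$. Expanding the first-order condition gives
\[
\sqrt n(\hat b-b_0)=\mathcal H(b_0)^{-1}\Big\{\frac1{\sqrt n}\sum_{i=1}^nm_i(\eta_0)+E[\partial_\eta m_i]\,\sqrt n(\hat\eta-\eta_0)\Big\}+o_p(1).
\]
The variables $m_i(\eta_0)$ are bounded and have mean zero. The delta method for $\hat\beta=\hat b/(1-\hat\rho)$ and the central limit theorem complete the proof.
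\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Al-Sadoon, M. M., T. Li and M. H. Pesaran (2017). Exponential class of dynamic binary choice panel data models with fixed effects. \emph{Econometric Reviews} 36.
\item Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80.
\item Chamberlain, G. (2010). Binary response models for panel data: Identification and information. \emph{Econometrica} 78.
\item Chesher, A., A. M. Rosen and Y. Zhang (2026). The projection solution to the incidental parameter problem. arXiv:2607.10043.
\item Christensen, S. (2010). Phasetype distributions, autoregressive processes and overshoot. arXiv:1008.0756.
\item Dano, K., B. E. Honor\'e and M. Weidner (2026). Dynamic panel multinomial logit models. arXiv:2610.17104.
\item Heckman, J. J. (1981). Statistical models for discrete panel data. In C. F. Manski and D. McFadden (eds.), \emph{Structural Analysis of Discrete Data with Econometric Applications}. MIT Press.
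\item Honor\'e, B. E. and E. Kyriazidou (2000). Panel data discrete choice models with lagged dependent variables. \emph{Econometrica} 68.
\item Honor\'e, B. E. and A. Lewbel (2002). Semiparametric binary choice panel data models without strictly exogeneous regressors. \emph{Econometrica} 70.
\item Honor\'e, B. E., C. Muris and M. Weidner (2025). Dynamic ordered panel logit models. \emph{Quantitative Economics} 16. arXiv:2107.03253.
\item Honor\'e, B. E. and M. Weidner (2025). Moment conditions for dynamic panel logit models with fixed effects. \emph{Review of Economic Studies} 92. arXiv:2005.05942.
\item Hu, L. (2002). Estimation of a censored dynamic panel data model. \emph{Econometrica} 70.
\item Hyslop, D. R. (1999). State dependence, serial correlation and heterogeneity in intertemporal labor force participation of married women. \emph{Econometrica} 67.
\item Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
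\item Khan, S., M. Ponomareva and E. Tamer (2023). Identification of dynamic binary response models. \emph{Journal of Econometrics} 237.
\item Kitazawa, Y. (2022). Transformations and moment conditions for dynamic fixed effects logit models. \emph{Journal of Econometrics} 229.
\item Muris, C., P. Raposo and S. Vandoros (2020). A dynamic ordered logit model with fixed effects. arXiv:2008.05517. Published in \emph{Review of Economics and Statistics} 107 (2025).
\item Pudney, S. (2008). The dynamics of perception: Modelling subjective wellbeing in a short panel. \emph{Journal of the Royal Statistical Society, Series A} 171.
\item Rudin, W. (1991). \emph{Functional Analysis}, second edition. McGraw-Hill.
\end{list}
\end{document}
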